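\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Branching of a moving crack]{Branching of a moving crack under Griffith's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the wave equation coupled with Griffith's criterion has solutions in which a running Mode III crack branches. Splitting into two straight branches of equal length, placed symmetrically and growing at a linear rate, is possible if and only if the speed of the crack exceeds an explicit threshold. For the best angle the threshold is $0.3924\ldots$ times the wave speed. Neither symmetry nor self-similarity of the data is required. As the speed $v$ tends to the wave speed $1$, the largest number of branches and the largest rate of dissipation are both of order $(1-v)^{-1/2}$.
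\end{abstract}

{\small
\noindent\textbf{Keywords:} dynamic fracture, crack branching, Griffith's criterion, maximal dissipation

\smallskip
\noindent\textbf{MSC 2020:} 35L05, 35R35, 74H20, 74R10}

\section{Introduction}

In this paper we construct dynamic crack evolutions in which one tip splits into several, each obeying Griffith's criterion, and we find the speed above which this can happen. We work in the {\it anti-plane} case.

The reference configuration is the plane; bounded bodies are covered by Remark~\ref{rem-bdd}. The wave speed and the toughness are equal to $1$. The unknowns are a growing crack $\Gamma(t)$ and a displacement $u$ such that
\begin{equation}\label{wave}
\ddot u-\Delta u=0\quad\text{in }\R^2\setminus\Gamma(t),\qquad \partial_nu=0\quad\text{on }\Gamma(t).
\end{equation}
The sum $\E(t)$ of the kinetic and elastic energies must satisfy the {\it energy-dissipation balance}
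\begin{equation}\label{edb}
\E(t)+\mathcal H^1(\Gamma(t)\setminus\Gamma(0))=\E(0).
\end{equation}
A crack at rest always satisfies \eqref{edb}. One therefore requires {\it Griffith's criterion} at every tip: if $s_j$ is the length of the $j$-th branch and $G_j$ is its dynamic energy release rate, then
\begin{equation}\label{griffith}
\dot s_j\ge0,\qquad G_j\le1,\qquad(1-G_j)\dot s_j=0 .
\end{equation}

For an assigned crack, problem \eqref{wave} is studied in \cite{DL,DLu,NS}. Caponi, Lucardesi, and Tasso \cite{CLT} consider one smoothly moving tip and prove that \eqref{edb} holds exactly when the stress intensity factor equals $2/\sqrt\pi$ during growth. For the coupled problem, Larsen \cite{L} proposed to select the crack by a principle of maximal dissipation. Dal Maso, Larsen, and Toader \cite{DLT1,DLT2,DLT3} proved existence for weak forms of this principle, among cracks that follow a single curve and satisfy a priori regularity bounds. None of these existence results for the coupled problem allows a tip to split, although fast cracks in brittle materials do so \cite{SGF}.

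In mechanics, branching has been approached through necessary conditions. Eshelby \cite{E2} observed that a crack cannot branch unless it is fast enough to supply energy to two tips. Smith \cite{Sm} computed the static stress intensity factors of a symmetric fork. Adda-Bedia \cite{AB} computed the dynamic ones just after an assigned symmetric branching, and predicted a critical speed $0.39$ and a half-angle of about $40$ degrees; see \cite{KAA} for in-plane loading. To our knowledge, no existence theorem for branching solutions of \eqref{wave}--\eqref{griffith} has been proved.

Our results are the following. Suppose that at time $0$ a straight crack is running with speed $v\in[0,1)$ and has the critical stress intensity factor. This is only a condition on the blow-up of the data at the tip, see \eqref{hyp}. Set
\begin{equation}\label{lambda}
\lambda:=\sqrt{\frac{1+v}{1-v}} .
\end{equation}
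Given $N$ half-lines issuing from the tip, we say that the crack {\it can branch} along them if there is $c>0$ with this property: for every sufficiently small $t_*>0$, problem \eqref{wave}--\eqref{griffith} has a solution whose $N$ branches have, at time $t_*$, a common length not smaller than $ct_*$.

The main result, Theorem~\ref{thm-fork}, is that {\it the crack can branch along the directions $\pm\alpha\pi$ if and only if}
\begin{equation}\label{threshold}
\lambda>\lambda_\alpha:=2\Big(\frac{\alpha}{1-\alpha}\Big)^{\alpha}.
\end{equation}
Optimizing in $\alpha$ gives the critical speed $v_*=0.3924\ldots$ and the half-angle $39.2\ldots$ degrees. Thus the predicted value is a true threshold: above it the coupled problem has branching solutions, for all data satisfying \eqref{hyp}. A criterion for arbitrary directions and proportions is given in Theorem~\ref{thm-star}.

In Theorem~\ref{thm-many} we show that {\it the crack can branch along any $N\le\lambda/2$ forward directions, and along no $N\ge2\lambda$ directions}. Moreover, the largest length that can be created in a short time $t_*$ is comparable to $\lambda t_*$ when $\lambda$ is large. A single tip creates at most the length $t_*$. Hence, once competitors may branch, maximal dissipation keeps the speed of a smooth straight crack away from the wave speed. A limiting speed was derived from maximal dissipation, on mechanical grounds, by Slepyan \cite{Sl}. The scope of our results is discussed in Remark~\ref{rem-scope}.

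There are three difficulties. First, the tips are born at one point and exchange infinitely many waves in any initial time interval. We obtain compactness by writing the stress intensity factor as an integral over light rays, and by noting that only countably many of the rays reaching a tip have met a tip before. Second, a longer branch shields a shorter one, so that nothing forces all of them to grow. We plant small initial branches and tune their lengths by a fixed point argument. Third, the approximate branches might disappear together with these seeds. We exclude this by a dilation identity in the spirit of Morawetz \cite{M}, which yields the sharp constant.

The paper is organized as follows. Section~\ref{sec-prel} contains the assumptions and the static computations. In Section~\ref{sec-rep} we put the classical solution of Kostrov \cite{K} and Eshelby \cite{E1} in the finite energy setting, and we prove the compactness result. In Section~\ref{sec-edb} we solve the coupled problem with seeds. Section~\ref{sec-br} contains the theorems on branching.

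\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
We write $B_R$ for the disc of radius $R$ centered at $0$, and $\omega(\theta):=(\cos\theta,\sin\theta)$. In polar coordinates, with $\theta\in(-\pi,\pi)$,
\[
S:=r^{1/2}\sin(\theta/2).
\]
We set $Du:=(\dot u,\nabla u)$ and $e(u):=\frac12|Du|^2$. Gradients are taken off the crack. Integrals $\int$ without domain or differential are over $\R^2$, and $\iint$ is the integral over space-time. The symbols $|\cdot|_1$ and $|\cdot|_\infty$ denote the usual norms of $\R^N$.

\subsection{Standing assumptions}
Let $\Gamma_0:=(-\infty,0]\times\{0\}$. We fix $N\ge1$ angles $-\pi<\theta_1<\dots<\theta_N<\pi$ and set $\omega_j:=\omega(\theta_j)$. For $\sigma\in[0,\infty)^N$ let
\[
\Gamma_\sigma:=\Gamma_0\cup\bigcup_{j=1}^N\{r\omega_j:0\le r\le\sigma_j\},\qquad V_\sigma:=H^1(\R^2\setminus\Gamma_\sigma).
\]
A {\it motion} is a Lipschitz map $s\colon[a,b]\to[0,\infty)^N$ with $0\le\dot s_j\le1$ for all $j$. The crack is $\Gamma(t):=\Gamma_{s(t)}$, and its tips are the points $s_j(t)\omega_j$.

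\begin{definition}
A {\it weak solution} for the motion $s$ is a function $u\in W^{1,\infty}(a,b;L^2(\R^2))\cap L^\infty(a,b;V_{s(b)})$ such that $u(t)\in V_{s(t)}$ for every $t$ and
\[
\iint(\dot u\dot\varphi-\nabla u\cdot\nabla\varphi)=0
\]
for all $\varphi\in H^1_0(a,b;L^2(\R^2))\cap L^2(a,b;V_{s(b)})$ with $\varphi(t)\in V_{s(t)}$ for a.e.\ $t$.
\end{definition}

Since $\ddot u$ is bounded in $V_0^*$, the map $t\mapsto Du(t)$ is weakly continuous in $L^2$. So the data $(u(t),\dot u(t))$ and the energy $\E(t):=\int e(u(t))$ are defined for every $t$. We use three standard facts.

\begin{itemize}
\item[(F1)] By truncation and logarithmic cut-offs, it suffices to use compactly supported test functions vanishing near the curves $x=0$ and $x=s_j(t)\omega_j$. Thus the equation means that $u$ solves the wave equation off the crack and that, near points of the crack other than the origin and the tips, so does the even reflection of each side.
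\item[(F2)] Let $s^n\to s$ uniformly, and let $u_n$ be weak solutions for $s^n$ with $(u_n,Du_n)$ bounded in $L^\infty(L^2)$. Along a subsequence, $u_n$ converges to a weak solution $u$ for $s$, strongly in $L^2_{\rm loc}$ of space-time, and $Du_n(t)\rightharpoonup Du(t)$ for every $t$. Indeed, the test functions in (F1) are admissible for $s^n$ when $n$ is large.
\item[(F3)] In a backward light cone in which the crack does not change, the energy of a weak solution on each section is at most the energy on the base. In particular, $u$ is determined there by its data on the base. This follows by mollification in time.
\end{itemize}

Given data $(u^0,u^1)\in V_0\times L^2(\R^2)$, we denote by $\bar u$ the solution for the {\it arrested} crack $s\equiv0$. Its energy is constant. The field of a crack running steadily with speed $v$ and critical intensity is
\[
Z_v(t,x):=\frac2{\sqrt\pi}\,S\Big(\frac{x_1-vt}{\sqrt{1-v^2}},x_2\Big).
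\]
In Section~\ref{sec-br} we assume that, for some $v\in[0,1)$,
\begin{equation}\label{hyp}
\lim_{\rho\to0}\frac1\rho\int_{B_\rho}\big(|u^1-\dot Z_v(0)|^2+|\nabla u^0-\nabla Z_v(0)|^2\big)\,\de x=0 .
\end{equation}
Up to the sign of $u$, this holds at every time of growth for the smooth straight cracks of \cite{CLT} that satisfy the energy balance. Indeed, by \cite[Theorems 3.8 and 4.7, Lemma 3.10]{CLT}, the two differences in \eqref{hyp} are then of class $H^1$ near the tip.

The next lemma is Eshelby's observation \cite{E1} that a crack which stops radiates a static field.

\begin{lemma}\label{lem-stop}
Assume \eqref{hyp} and let $k_0:=2\sqrt{\lambda/\pi}$, with $\lambda$ as in \eqref{lambda}. Then
\[
\varrho(t):=\Big(\frac1t\int_{B_t}e(\bar u(t)-k_0S)\,\de x\Big)^{1/2}\to0\qquad\text{as }t\to0^+ .
\]
\end{lemma}

\begin{proof}
Let $Z:=Z_v$ for $|x|\ge t$ and $Z:=k_0S$ for $|x|<t$. On the cone $|x|=t$ both functions have the sign of $x_2$, and their squares equal $\frac2\pi\lambda(t-x_1)$. So $Z$ is continuous across this characteristic surface, and it is locally a weak solution for the arrested crack. Apply (F3) to $\bar u-Z$ in the cone with base $B_{2t}$.
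\end{proof}

\subsection{The static problem}
The energy released statically by the branches in the field $S$ is $\frac\pi4W(\sigma)$, where
\begin{equation}\label{defW}
W(\sigma):=\frac4\pi\sup\Big\{-\int\nabla S\cdot\nabla\varphi-\frac12\int|\nabla\varphi|^2:\ \varphi\in V_\sigma\text{ with compact support}\Big\}.
\end{equation}
We write $W_R(\sigma)$ when the support is required to lie in $\overline B_R$. Both functions are nondecreasing in each $\sigma_j$, and $W(c\sigma)=cW(\sigma)$, $W_{cR}(c\sigma)=cW_R(\sigma)$. For $\varphi\in V_\sigma$ supported in $\overline B_R$ we have
\begin{equation}\label{dual}
\Big|\int\nabla S\cdot\nabla\varphi\Big|\le\Big(\frac\pi2W_R(\sigma)\Big)^{1/2}\|\nabla\varphi\|_{L^2}.
\end{equation}
The explicit values in (ii), and in the case of equality in (iii), are classical; see \cite{Sm,AB}.

\begin{lemma}\label{lem-W}
\begin{itemize}
\item[(i)] $W(\sigma)\le2|\sigma|_\infty$. If $\sigma\neq0$, then $W_R(\sigma)<W(\sigma)$ for every $R$.
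\item[(ii)] If $\sigma_j$ is the only nonzero component and $|\theta_j|=\alpha\pi$, then $W(\sigma)=\big(\frac{1-\alpha}{1+\alpha}\big)^\alpha\sigma_j$.
\item[(iii)] If $N=2$ and $\theta_2=-\theta_1=\alpha\pi$, then $W(\sigma)\ge|\sigma|_1/\lambda_\alpha$, with equality when $\sigma_1=\sigma_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_0<\dots<a_N$, and let $\gamma_i>0$ have sum $1$. The Schwarz--Christoffel map $f(w):=\prod_i(w-a_i)^{\gamma_i}$ sends the upper half-plane onto the upper half-plane minus $N$ segments issuing from $0$. These divide the straight angle into the angles $\pi\gamma_i$, and they end at the images of the zeros $b_j$ of $f'$. The map $\zeta\mapsto-\zeta^2=x_1+ix_2$ sends this domain onto some $\R^2\setminus\Gamma_\sigma$, with lengths $|f(b_j)|^2$, and $S=-\operatorname{Re}\zeta$. We claim that
\begin{equation}\label{variance}
W(\sigma)=\sum_i\gamma_ia_i^2-\Big(\sum_i\gamma_ia_i\Big)^2=:2h .
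\end{equation}
After a translation in $w$ we have $f^{-1}(\zeta)=\zeta+h/\zeta+O(|\zeta|^{-2})$. The function $U:=-\operatorname{Re}f^{-1}$ is harmonic and satisfies the Neumann condition on $\Gamma_\sigma$, and $y:=U-S=hS/r+O(r^{-1})$. Hence the supremum in \eqref{defW} equals $\frac12\int|\nabla y|^2$. By Green's formula,
\[
\int|\nabla y|^2=\lim_{R\to\infty}\int_{\partial B_R}(yU_r-Sy_r)\,\de\mathcal H^1=\pi h ,
\]
which gives \eqref{variance}.

(ii) Take the points $-1,1$ with weights $(1+\alpha)/2$, $(1-\alpha)/2$. Then $W=1-\alpha^2$, $b=\alpha$, and the length is $(1+\alpha)^{1+\alpha}(1-\alpha)^{1-\alpha}$.

(iii) Take the points $-1,a,1$, where $0\le a<1$, with weights $\frac{1-\alpha}2,\alpha,\frac{1-\alpha}2$. The zeros $b_\pm$ of $f'$ solve $b^2-(1-\alpha)ab-\alpha=0$. Therefore $z_\pm:=b_\pm^2=\alpha e^{\pm\tau}$ with $0\le\tau<-\log\alpha$. With $\beta:=\alpha/(1-\alpha)$ we have $b_\pm-a=\beta(1-z_\pm)/b_\pm$. So the lengths are $l_\pm=l(z_\pm)$, where
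\[
l(z):=\beta^{2\alpha}(1-z)^{1+\alpha}z^{-\alpha},\qquad\text{and}\qquad W=1-\alpha+\beta(z_++z_--2\alpha).
\]
As $\tau$ increases, $l_+$ decreases, $l_-$ increases, and $l_+/l_-$ covers $(0,1]$. Set
\[
g(z):=\beta^{1-2\alpha}\frac{(1-z)^{1-\alpha}z^\alpha}{z+\alpha}.
\]
Direct differentiation gives
\[
g(z)\,z\,l'(z)=-\beta(1-z),\qquad\frac{g'(z)}{g(z)}=\frac{\alpha^2-z}{z(1-z)(z+\alpha)} .
\]
Hence $g$ decreases on $[\alpha^2,1)$, and $g(\alpha)=1/\lambda_\alpha$. Moreover
\[
\frac{\de}{\de\tau}\Big(W-\frac{l_++l_-}{\lambda_\alpha}\Big)=\big(g(z_+)-g(\alpha)\big)\frac{\de l_+}{\de\tau}+\big(g(z_-)-g(\alpha)\big)\frac{\de l_-}{\de\tau}\ge0 .
\]
At $\tau=0$ we have $W=1-\alpha$ and $l_\pm=(1-\alpha)\beta^\alpha$, so the expression in parentheses on the left vanishes. By symmetry and homogeneity this proves (iii) for positive lengths. If one length is zero, use (ii) and $\big(\frac{1-\alpha}{1+\alpha}\big)^\alpha=g(\alpha^2)\ge g(\alpha)$.

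(i) Let $L:=|\sigma|_\infty$ and $S^*:=r^{1/2}\cos(\theta/2)$, so that $\nabla S$ is $\nabla S^*$ rotated by a right angle. The function $\psi:=(1-L/r)_+S^*$ vanishes on $\Gamma_\sigma$, so its rotated gradient is orthogonal to $\nabla\varphi$ for every competitor $\varphi$. Since $\int|\nabla(S^*-\psi)|^2=\pi L$, we get $W(\sigma)\le2L$.

The supremum $W_R(\sigma)$ is attained at some $\varphi$. If $W_R(\sigma)=W(\sigma)$, then $\varphi$ is harmonic in the connected set $\R^2\setminus\Gamma_\sigma$ and vanishes outside $B_R$. Then $\varphi=0$ and $W(\sigma)=0$, which contradicts (ii) and monotonicity.
\end{proof}

\section{Representation of the solution near the tips}\label{sec-rep}

In this section and in the next one the data only have finite energy.

\subsection{A straight crack}
For a vertex $(\tau,p)$, a radius $r>0$, and a weight $\chi$, we define the following average on the backward light cone:
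\[
K_\chi[u](\tau,p,r):=\frac1\pi\int_{-\pi}^\pi\chi(\theta)\Big[r^{1/2}(\dot u+\omega\cdot\nabla u)+\frac{u}{2r^{1/2}}\Big]\big(\tau-r,p+r\omega(\theta)\big)\,\de\theta .
\]
If $u$ is a smooth solution of the wave equation, then in polar coordinates around $p$ we have $(\partial_t^2-\partial_r^2)(r^{1/2}u)=r^{-3/2}(u_{\theta\theta}+u/4)$. Hence
\begin{equation}\label{transport}
\partial_rK_\chi[u]=-\frac{r^{-3/2}}\pi\int_{-\pi}^\pi\chi\,\Big(u_{\theta\theta}+\frac u4\Big)\,\de\theta .
\end{equation}

Now let $N=1$ and $\theta_1=0$, and let $s$ be a motion on $[0,b]$ with $s(0)=0$. For $0\le\xi\le t$ we set $k(t,\xi):=K_{\sin(\theta/2)}[u](t,\xi e_1,t)$. This quantity depends only on the initial data. After an integration by parts in $\theta$ it reads
\[
k(t,\xi)=\frac{\sqrt t}\pi\int_{-\pi}^\pi\Big[(u^1-\partial_1u^0)\sin\frac\theta2+\partial_2u^0\cos\frac\theta2\Big](\xi e_1+t\omega(\theta))\,\de\theta .
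\]
The map $(t,\theta)\mapsto s(t)e_1+t\omega(\theta)$ is injective for $|\theta|<\pi$, with Jacobian $t(1+\dot s\cos\theta)$. Since $\int_{-\pi}^\pi(1+\dot s\cos\theta)^{-1}\de\theta=2\pi/\sqrt{1-\dot s^2}$, the Cauchy--Schwarz inequality shows that $k(t,s(t))$ is defined a.e.\ in $\{\dot s<1\}$ and that
\begin{equation}\label{trace}
\int_0^b\sqrt{1-\dot s^2}\;k(t,s(t))^2\,\de t\le\frac8\pi\E(0).
\end{equation}
The {\it energy release rate} is
\begin{equation}\label{defG}
G(t):=\frac\pi4\sqrt{\frac{1-\dot s(t)}{1+\dot s(t)}}\;k(t,s(t))^2,\qquad\text{with }G:=0\text{ where }\dot s=1 .
\end{equation}
Thus $k$ is the stress intensity factor that the tip would have if it stopped.

\begin{proposition}\label{prop-straight}
For all data in $V_0\times L^2(\R^2)$ there is a unique weak solution for $s$. It satisfies $Du\in C([0,b];L^2)$ and
\begin{equation}\label{energy}
\E(t)=\E(0)-\int_0^tG\dot s\,\de t' .
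\end{equation}
Moreover, let $\mathcal L:=\frac12(|\nabla u|^2-\dot u^2)$. For every $X\in C_c^\infty((0,b)\times\R^2;\R^2)$ with $X_2=0$ on $\{x_2=0\}$,
\begin{equation}\label{momentum}
\iint\big(\dot u\,\nabla u\cdot\dot X+\mathcal L\dive X-\nabla u\cdot(\nabla X)\nabla u\big)=-\int_0^bG(t)X_1(t,s(t)e_1)\,\de t .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: uniqueness.} Let $u$ have zero data and fix $t_1$. Because $\dot s\le1$, the function $\varphi(t,x):=\int_t^{t_1}u(\tau,x+(\tau-t)e_1)\,\de\tau$ belongs to $V_{s(t)}$, so it is an admissible test function on $[0,t_1]$. We have $(\partial_t+\partial_1)\varphi=-u$ and $\iint(\partial_1u\,\dot\varphi-\dot u\,\partial_1\varphi)=0$. The equation thus becomes
\[
0=-\iint u\,(\partial_t-\partial_1)u+\iint\partial_2\varphi\,(\partial_t+\partial_1)\partial_2\varphi=-\frac12\|u(t_1)\|^2_{L^2}-\frac12\|\partial_2\varphi(0)\|_{L^2}^2 .
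\]

{\it Step 2: regular data.} Call the data regular if they have compact support, vanish near $0$, are smooth off $\Gamma_0$, and have smooth even reflections from each side of $\Gamma_0$. Such data are dense. For them $k$ is smooth on $\{0\le\xi\le t\}$, and $\bar u$ is smooth in time with values in the domain of every power of the Neumann Laplacian. By elliptic regularity in the variable $\sqrt{x_1+ix_2}$, the functions in the domain of its square are $C^2$ in that variable. Hence
\[
D\bar u=\kappa(t)\,(0,\nabla S)+O(1)
\]
with $\kappa$ smooth. Here and below, $O(1)$ depends only on the data and on $b$.

Let $g(t,\xi):=\partial_2\bar u(t,\xi,0)$ for $\xi>0$. Apply \eqref{transport} to $\bar u$, with vertex $(t,\xi e_1)$ and $\chi=\sin(\theta/2)$. Only the boundary terms at $\theta=\pm\pi$ survive. They give $\frac2\pi r^{-1/2}g(t-r,\xi-r)$ for $r<\xi$, and $0$ for $r>\xi$. The average is continuous at $r=\xi$ because $|D\bar u|\le C|x|^{-1/2}$. As $r\to0$ it tends to $0$ if $\xi>0$, and to $\kappa(t)$ if $\xi=0$. Therefore
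\begin{equation}\label{abel}
k(t,0)=\kappa(t),\qquad k(t,\xi)=\frac2\pi\int_0^\xi\frac{g(t-r,\xi-r)}{\sqrt r}\,\de r\quad\text{for }0<\xi<t .
\end{equation}

Let $(r_\xi,\theta_\xi)$ be polar coordinates around $\xi e_1$. Set $S_\xi:=S(\cdot-\xi e_1)$ and $P_\xi:=\partial_\xi S_\xi=\frac12r_\xi^{-1/2}\sin(\theta_\xi/2)$. For any bounded $h$, the function $h(t-r_\xi)P_\xi$ solves the wave equation off the half-line $(-\infty,\xi]\times\{0\}$, with the Neumann condition on its interior. For $t-r_\xi\ge\xi$ define
\begin{align*}
U(t,x;\xi)&:=\bar u+\int_0^\xi k(t-r_\zeta,\zeta)P_\zeta\,\de\zeta\\
&\phantom{:}=\bar u-\kappa(t-r_0)S_0+k(t-r_\xi,\xi)S_\xi-\int_0^\xi S_\zeta\,\frac{\de}{\de\zeta}k(t-r_\zeta,\zeta)\,\de\zeta .
\end{align*}
The space-time gradient of the last integrand is $O(|x_1-\zeta|^{-1/2})$. Hence
\begin{equation}\label{DU}
DU=k(t-r_\xi,\xi)\,(0,\nabla S_\xi)+O(1).
\end{equation}
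Let $x_2\to0$ with $0<x_1<\xi$, and put $\hat k(\zeta):=k(t-x_1+\zeta,\zeta)$. By dominated convergence,
\[
\partial_2U\to g(t,x_1)-\frac{\hat k(0)}{2\sqrt{x_1}}-\frac12\int_0^{x_1}\frac{\hat k'(\zeta)}{\sqrt{x_1-\zeta}}\,\de\zeta .
\]
This limit is zero, by Abel's inversion of \eqref{abel}. The limit is also zero for $x_1<0$. So $U(\cdot\,;\xi)$ satisfies the Neumann condition for $x_1<\xi$.

{\it Step 3: the solution when $\sup\dot s<1$.} For $|x|<t$ define the retarded time $\tau=\tau(t,x)$ by $t-\tau=|x-s(\tau)e_1|$. Following \cite{E1}, set
\begin{equation}\label{repr}
u(t,x):=U(t,x;s(\tau))\quad\text{for }|x|<t,\qquad u:=\bar u\quad\text{for }|x|\ge t .
\end{equation}
Equivalently, $u=\bar u+\int_0^\infty h_\xi(t-r_\xi)P_\xi\,\de\xi$, where $h_\xi(t'):=k(t',\xi)$ if $s(t')>\xi$, and $h_\xi(t'):=0$ otherwise. So $u$ solves the wave equation off the crack and satisfies the Neumann condition for $x_1<0$. Near a point of the crack with $0\le x_1<s(t)$, we can choose $\xi_0$ with $x_1<\xi_0<s(\tau)$ and write $u=U(\cdot\,;\xi_0)+\int_{\xi_0}^\infty h_\xi(t-r_\xi)P_\xi\,\de\xi$. Each term satisfies the Neumann condition there.

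Introduce the coordinates $t=\tau+r$, $x=s(\tau)e_1+r\omega(\theta)$, and let $\nu:=\dot s(\tau)$. Then
\[
D\tau=\frac{(1,-\omega)}{1-\nu\cos\theta},\qquad Dr=\frac{(-\nu\cos\theta,\omega)}{1-\nu\cos\theta},\qquad\de t\,\de x=r(1-\nu\cos\theta)\,\de\tau\,\de r\,\de\theta .
\]
By \eqref{DU} and the chain rule,
\begin{equation}\label{Du}
Du=\frac{k(\tau,s(\tau))}{2\sqrt r}\,(q,\,n-q\omega)+O(1),
\end{equation}
where
\[
n:=\Big(-\sin\frac\theta2,\cos\frac\theta2\Big),\qquad q:=\frac{\nu\sin(\theta/2)}{1-\nu\cos\theta}.
\]
Thus $u$ has finite energy, and it is a weak solution by (F1).

Away from the tip, the currents $J=(J^0,\vec J)$ of energy and momentum,
\[
(e(u),-\dot u\nabla u)\qquad\text{and}\qquad(\dot u\,\partial_iu,\ \mathcal Le_i-\partial_iu\nabla u),\quad i=1,2,
\]
are divergence free, as one sees by reflection and mollification. This gives \eqref{momentum} when $X$ vanishes near the tip. In general we insert a cut-off depending on $r/\eps$ and let $\eps\to0$. The terms $O(1)$ in \eqref{Du} and the component $X_2=O(r)$ disappear in the limit. What remains at the time $\tau$ is the flux $\int_{-\pi}^\pi r(\omega\cdot\vec J-\nu\cos\theta\,J^0)\,\de\theta$ of the leading term. Using $n\cdot\omega=\sin(\theta/2)$, one finds that its integrand is $\Phi$ for the first component of the momentum and $-\nu\Phi$ for the energy, where
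\[
\Phi=\frac{k^2}4\Big[\frac{\cos\theta}2+\sin^2\frac\theta2-q\sin\frac\theta2\Big],\qquad\int_{-\pi}^\pi\Phi\,\de\theta=\frac\pi4k^2\sqrt{\frac{1-\nu}{1+\nu}}=G(\tau).
\]
This proves \eqref{momentum}, and \eqref{energy} in the sense of distributions.

{\it Step 4: conclusion.} Let $s$ be any motion and $0<c\le1$. Off the axis $\{x_2=0\}$, formulas \eqref{repr} and \eqref{Du} make sense for the motion $cs$, even when $c=1$. They define a function $u_c$. We claim that $(c,t)\mapsto Du_c(t)$ is continuous in $L^2$.

For fixed $t$ we have $\de x=r(1-\nu\cos\theta)\,\de\tau\,\de\theta$, and $q^2(1-\nu\cos\theta)\le1$. So \eqref{Du} shows that the energy in the strip $\{|x_2|<\eps\}$ tends to $0$ with $\eps$, uniformly in $(c,t)$. Outside the strip $Du_c(t)$ is bounded, and it is continuous in measure with respect to $(c,t)$. Indeed, $\tau$ depends continuously on $(c,t)$ and pushes the Lebesgue measure to a measure with bounded density, so in $\dot s(\tau)$ we may approximate $\dot s$ in $L^1$ by continuous functions. This proves the claim.

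Letting $c\to1$ we obtain the proposition for regular data. The general case follows by linearity and density, thanks to \eqref{trace} and \eqref{energy}.
\end{proof}

\subsection{Several branches}\label{ssec-star}
Let $u$ be a weak solution for a motion on $[0,T]$, with $N$ arbitrary, and suppose that $s_j(a)>0$. Choose $\rho$ so that the disc of radius $8\rho$ around the tip $s_j(a)\omega_j$ meets neither $\Gamma_0$ nor the half-lines $\R_+\omega_i$, $i\ne j$. Multiply the data at time $a$ by a cut-off supported in this disc and equal to $1$ up to the radius $6\rho$. Let $u^j$ and $\bar u^j$ be the solutions with these data for the straight crack along $\R\omega_j$, with moving and with arrested tip respectively.

For $a\le t\le a+\rho$, fact (F3) gives $u=u^j$ between the radii $2\rho$ and $4\rho$. So $u-u^j$, extended by zero outside the radius $3\rho$, is a weak solution for the straight crack with zero data. Hence $u=u^j$ up to the radius $4\rho$.

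We can therefore define, with $\theta$ measured from $\omega_j$,
\begin{equation}\label{kj}
k_j(\tau):=K_{\sin(\theta/2)}[u]\big(\tau,s_j(\tau)\omega_j,\tau-a\big),\qquad a<\tau<a+\rho,
\end{equation}
and $G_j$ as in \eqref{defG}. By \eqref{momentum}, $G_j$ does not depend on $a$. The same is then true of $|k_j|$ on $\{\dot s_j<1\}$. We put $G_j:=0$ where $s_j=0$.

\begin{proposition}\label{prop-star}
Let $s$ be a motion on $[0,T]$.
\begin{itemize}
\item[(i)] Every weak solution satisfies $\E(t)\ge\E(0)-\sum_j\int_0^tG_j\dot s_j\,\de t'$ for all $t$.
\item[(ii)] If $s_j(0)>0$ for all $j$, then equality holds in {\rm(i)}, and there is a unique weak solution for all data in $V_{s(0)}\times L^2(\R^2)$.
\item[(iii)] For every weak solution and every smooth radial $\psi(t,r)\ge0$ with compact support in $(0,T)\times\R^2$,
\[
\sum_j\int_0^TG_js_j\,\psi(t,s_j)\,\de t=\iint\Big[\psi\dot u^2-\dot\psi\,\dot u\,ru_r+\frac{r\psi_r}2\Big(\dot u^2+u_r^2-\frac{u_\theta^2}{r^2}\Big)\Big].
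\]
\end{itemize}
\end{proposition}

\begin{proof}
Consider a compact interval on which each $s_j$ is either positive or identically zero. Divide it into intervals $[a,a+\rho]$, with $\rho$ as above. Let $u^{\rm st}$ be the solution with the data of time $a$ and the fixed crack $\Gamma(a)$. By (F3) and the previous discussion,
\[
u=u^{\rm st}+\sum_{j:\,s_j(a)>0}(u^j-\bar u^j)\qquad\text{on }[a,a+\rho].
\]
The corrections are supported in the disjoint forward light cones of the tips, and there $u^{\rm st}=\bar u^j$. So \eqref{energy} gives the energy equality on the whole interval, and hence uniqueness. The same formula constructs a solution step by step. This proves (ii).

In general, the times $\sup\{t:s_j(t)=0\}$ split $[0,T]$ into finitely many intervals $(t',t'']$. The energy equality holds on each $[t'+\eps,t'']$, and $\E(t')\le\liminf_{\eps\to0}\E(t'+\eps)$ by weak continuity. This proves (i).

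The field $X=\psi x$ is tangent to the crack. If $\psi$ vanishes near $x=0$, then (iii) follows from \eqref{momentum} and a partition of unity. Otherwise we multiply $\psi$ by cut-offs depending on $r/\eps$ and increasing to $1$. The functions $r\psi_r$ stay bounded, so we can pass to the limit by dominated convergence on the right and monotone convergence on the left.
\end{proof}

\subsection{Compactness of the stress intensity factors}
The bound \eqref{trace} has no regularity to spare, and oscillations of $\dot s$ radiate a finite amount of energy at high frequency. The next result says that this radiation is not felt by the tips.

\begin{proposition}\label{prop-rays}
Let $s^n\to s$ and $u_n\to u$ on $[0,T]$ as in {\rm(F2)}, and let $(u_n(0),Du_n(0))$ converge strongly in $L^2$. Let $\eta>0$, and let $I$ be a compact subset of $\{t\in(0,T):s_j(t)>0\}$. Then
\[
\int_{I_n}\big(|k^n_j|-|k_j|\big)^2\,\de t\to0,\qquad\text{where }I_n:=I\cap\{\dot s^n_j\le1-\eta,\ \dot s_j\le1-\eta\}.
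\]
\end{proposition}

\begin{proof}
We may assume that $I$ is an interval contained in some $(a,a+\rho)$ on which \eqref{kj} holds for $u$ and for all $u_n$ with $n$ large. For a weight $\chi$, let $k^n_\chi$ and $k_\chi$ be given by \eqref{kj} with $\chi$ in place of $\sin(\theta/2)$.

{\it Step 1: almost every ray is good.} Fix $\tau_0\in I$, and let $p:=s_j(\tau_0)\omega_j$ and $0<|\theta|<\pi$. Follow backward in time, down to $t=0$, the ray that leaves $p$ at time $\tau_0$ with unit speed in the direction $\omega(\theta)$. Reflect it specularly whenever it meets $\Gamma(t)$.

The reflections are taken across lines through the origin, so they generate a countable group $\mathcal G$ of orthogonal maps. The broken ray is piecewise the image, under elements of $\mathcal G$, of the straight ray $p+(\tau_0-t)\omega(\theta)$. The line of this straight ray does not contain the origin. Hence the broken ray avoids the origin and meets $\Gamma_0$ and the half-lines $\R_+\omega_i$ transversally. It does so finitely many times, because the straight ray turns by less than $\pi$ around the origin.

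Call $\theta$ {\it good} if the broken ray meets no tip for $0\le t<\tau_0$. If $\theta$ is not good, then
\[
p+(\tau_0-t)\omega(\theta)=s_i(t)\,g\omega_i
\]
for some $i$, some $g\in\mathcal G$, and some $t<\tau_0$. Here $p\notin\R g\omega_i$, since otherwise the line would contain the origin. So the function $t\mapsto\tau_0-t-|p-s_i(t)g\omega_i|$ is strictly decreasing, and the pair $(i,g)$ determines $t$ and $\theta$. Therefore all but countably many $\theta$ are good.

{\it Step 2: convergence along good rays.} Let $\theta_0$ be good. For $0\le t\le a$ its broken ray stays at a positive distance from the origin and from the tips of $s$. The same holds for the tips of $s^n$ when $n$ is large. By (F1), the same sequence of reflections unfolds all the $u_n$, and $u$, into solutions $\tilde u_n$ and $\tilde u$ of the free wave equation in a fixed neighborhood of the straight null segment. No reflection occurs for $t\ge a$, so $\tilde u_n=u_n$ near the end $t=a$.

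Let $\chi$ be smooth and supported in a small neighborhood of $\theta_0$, and let $\tau$ vary in a small neighborhood $J$ of $\tau_0$. Put $p_n:=s_j^n(\tau)\omega_j$. Integrating \eqref{transport} in $r$, we obtain for a.e.\ $\tau\in J$
\begin{multline*}
k^n_\chi(\tau)=K_\chi[\tilde u_n](\tau,p_n,\tau)\\
+\frac1\pi\int_{\tau-a}^{\tau}r^{-3/2}\int_{-\pi}^\pi\Big(\chi''+\frac\chi4\Big)\,\tilde u_n\big(\tau-r,p_n+r\omega(\theta)\big)\,\de\theta\,\de r ,
\end{multline*}
and the same identity for $u$. The changes of variables involved are injective, with Jacobian $r(1+\dot s^n_j\cos\theta)$ bounded from below on the support of $\chi$. This justifies the identity for solutions of finite energy, by mollification in space.

The first term on the right involves only the data at time $0$, which converge strongly. The second involves no derivatives of $\tilde u_n$, which converges strongly in $L^2$. The changes of variables converge uniformly. Hence $k^n_\chi\to k_\chi$ in $L^2(J)$.

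{\it Step 3: the remaining rays.} Fix $\eps>0$, and choose a compact set of good directions whose complement in $(-\pi,\pi)$ has measure less than $\eps$. By a partition of unity we write $\sin(\theta/2)=\chi_1+\chi_2$, where $\chi_1$ is a finite sum of weights as in Step~2 and $\|\chi_2\|^2_{L^2}\le\eps$. Then $k^n_{\chi_1}\to k_{\chi_1}$ in $L^2$ near $\tau_0$. On $I_n$ we have $|k^n_{\chi_2}|^2\le C\eps\eta^{-1}Q_n$, where
\[
Q_n(\tau):=\int_{-\pi}^\pi(1+\dot s_j^n\cos\theta)\,(u_n^2+|Du_n|^2)\big(a,p_n+(\tau-a)\omega(\theta)\big)\,\de\theta .
\]
The energy bound gives $\int_IQ_n\,\de\tau\le C$, and the same estimates hold for $u$. The constants do not depend on $\tau_0$ or $\eps$. Covering $I$ by finitely many of these neighborhoods, we get $\limsup_n\int_{I_n}|k^n_j-k_j|^2\,\de t\le C\eps/\eta$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{The energy-dissipation balance}\label{sec-edb}

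\begin{definition}
A {\it Griffith evolution} on $[0,T]$ is a pair $(u,s)$, where $s$ is a motion and $u$ is a weak solution for $s$, such that $G_j\le1$ a.e.\ for all $j$ and
\begin{equation}\label{ineq}
\E(t)+|s(t)|_1\le\E(0)+|s(0)|_1\qquad\text{for every }t .
\end{equation}
\end{definition}

\begin{lemma}\label{lem-bal}
Every Griffith evolution satisfies the balance \eqref{edb} for every $t$, and the criterion \eqref{griffith} for every $j$ and a.e.\ $t$. In particular $\dot s_j<1$ a.e.
\end{lemma}

\begin{proof}
Proposition~\ref{prop-star}(i) and \eqref{ineq} give $\sum_j\int_0^t(1-G_j)\dot s_j\,\de t'\le0$. The integrands are nonnegative, so they vanish, and both inequalities are equalities. Finally, $G_j=0$ where $\dot s_j=1$.
\end{proof}

Let
\[
F(k):=\Big(\frac{\pi^2k^4-16}{\pi^2k^4+16}\Big)_+ ,
\]
which is a Lipschitz function of $|k|$. By \eqref{defG}, on the set $\{s_j>0,\ \dot s_j<1\}$ we have
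\begin{equation}\label{F}
G_j\le1\iff\dot s_j\ge F(k_j),\qquad\text{and}\qquad0<\dot s_j\le F(k_j)\implies G_j\ge1 .
\end{equation}

\begin{lemma}\label{lem-closed}
Let $u_n$ be weak solutions for motions $s^n$ on $[0,T]$, satisfying \eqref{ineq}. Assume that $s^n(0)$ is bounded and that $(u_n(0),Du_n(0))$ converges strongly in $L^2$. Assume also that, for some $\eps_n\to0$,
\[
G^n_j\le1\qquad\text{a.e.\ in }\{s^n_j>2\eps_n,\ \dot s^n_j<1-\eps_n\}.
\]
Then a subsequence converges, as in {\rm(F2)}, to a Griffith evolution.
\end{lemma}

\begin{proof}
A subsequence converges to some $(u,s)$, and \eqref{ineq} passes to the limit by lower semicontinuity. Fix $\eta>0$, a compact set $I\subset\{t\in(0,T):s_j(t)>0\}$, and a measurable set $A\subset I\cap\{\dot s_j\le1-2\eta\}$. For large $n$, at a.e.\ point of $A$ we have either $\dot s_j^n>1-\eta$ or $\dot s^n_j\ge F(k^n_j)$. By Proposition~\ref{prop-rays},
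\[
\int_A\dot s_j\,\de t=\lim_n\int_A\dot s^n_j\,\de t\ge\int_A\min\{F(k_j),1-\eta\}\,\de t .
\]
Since $A$ is arbitrary, $\dot s_j\ge F(k_j)$ a.e.\ in $I\cap\{\dot s_j\le1-2\eta\}$. Hence $G_j\le1$ a.e.\ in $\{\dot s_j<1\}$, while $G_j=0$ elsewhere.
\end{proof}

We now show that seeds of any size can be chosen so that the branches have prescribed proportions at a prescribed time.

\begin{proposition}\label{prop-seeds}
Let $(u^0,u^1)\in V_0\times L^2(\R^2)$, $\sigma\in(0,\infty)^N$, $\delta>0$, and $0<t_*\le T$. There is a Griffith evolution on $[0,T]$ with these data such that $|s(0)|_\infty=\delta$ and $s(t_*)$ is a multiple of $\sigma$.

If $N=2$, $\theta_2=-\theta_1$, $\sigma_1=\sigma_2$, and the data are odd in $x_2$, we can have $s_1\equiv s_2$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$. Let $\mathcal K$ be the set of motions with $\eps\le s_j(0)\le\eps+\delta$ and $\dot s_j\le1-\eps$ for all $j$. It is convex and compact in the uniform topology. Let $\Pi:=\{p\in[0,1]^N:|p|_1=1\}$.

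For $(s,p)\in\mathcal K\times\Pi$, let $k_j$ be the factors of the solution given by Proposition~\ref{prop-star}(ii). Define
\begin{gather*}
\tilde s_j(t):=\eps+\delta\frac{p_j}{|p|_\infty}+\int_0^t\min\Big\{1,\frac{s_j-\eps}\eps\Big\}\min\{F(k_j),1-\eps\}\,\de t',\\
\tilde p_j:=\frac{p_j+d_j}{1+|d|_1},\qquad d_j:=\max_i\frac{s_i(t_*)}{\sigma_i}-\frac{s_j(t_*)}{\sigma_j}.
\end{gather*}
The map $(s,p)\mapsto(\tilde s,\tilde p)$ sends $\mathcal K\times\Pi$ into itself. It is continuous by (F2), uniqueness, and Proposition~\ref{prop-rays}. By Schauder's theorem it has a fixed point $(s,p)$, and then $|d|_1p=d$.

We claim that $d=0$. Otherwise, take $j$ with $d_j=0$. Then $p_j=0$, so $s_j(0)=\eps$ and $\dot s_j\le(s_j-\eps)/\eps$. By Gronwall's lemma $s_j\equiv\eps$. But some $s_i$ is larger than $\delta$, so $d_j=0$ forces $\eps/\sigma_j\ge\delta/\sigma_i$. This is false for small $\eps$. Hence $s(t_*)$ is a multiple of $\sigma$.

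At the fixed point $\dot s_j\le F(k_j)$, so $G_j\dot s_j\ge\dot s_j$ by \eqref{F}. Then Proposition~\ref{prop-star}(ii) gives \eqref{ineq}. Moreover $\dot s_j=F(k_j)$ where $s_j>2\eps$ and $\dot s_j<1-\eps$. We let $\eps\to0$ and apply Lemma~\ref{lem-closed}.

In the symmetric case, uniqueness shows that the map preserves the closed convex set $\{s_1\equiv s_2,\ p_1=p_2\}$, and we take the fixed point there.
\end{proof}

\section{Branching}\label{sec-br}

From now on the data satisfy \eqref{hyp}, and $k_0$ and $\varrho$ are as in Lemma~\ref{lem-stop}. We first bound the energy that the branches can release.

\begin{lemma}\label{lem-upper}
Let $\delta\ge0$. Let $u$ be a weak solution on $[\delta,T]$ with $|s(\delta)|_\infty\le\delta$ and with the same data as $\bar u$ at time $\delta$. Suppose that $\E(t)\le\E(\delta)$, and set $A:=\sqrt{\lambda W_t(s(t))}+\varrho(t)\sqrt t$. Then
\[
\E(\delta)-\E(t)\le A^2,\qquad\int e(u(t)-\bar u(t))\le4A^2 .
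\]
\end{lemma}

\begin{proof}
The branches lie in $\{|x|\le t\}$. By (F3), $w:=u-\bar u$ is supported in the same set. Let $H:=\int e(w(t))$. Writing $\bar u=k_0S+(\bar u-k_0S)$ in $B_t$ and using \eqref{dual}, we get $|\int Dw\cdot D\bar u|\le2A\sqrt H$. The energy of $\bar u$ equals $\E(\delta)$, so
\[
0\le\E(\delta)-\E(t)=-H-\int Dw\cdot D\bar u\le2A\sqrt H-H .
\]
Both estimates follow.
\end{proof}

The next lemma says that branches which remain short for a long time must feel, in total, at least the static driving force.

\begin{lemma}\label{lem-virial}
For every $\eps>0$ there are $R,\Lambda>2$, depending only on $\eps$ and not on $N$ or on the angles, with the following property. Let $u$ be a weak solution on $[0,\Lambda]$ such that $|s(t)|_\infty\le1$ and $\int_{B_R}e(u(t)-S)\,\de x\le4\pi$ for every $t$. Then
\[
\esssup_{(0,\Lambda)}\ \sum_jG_js_j\ge\frac\pi4\big(W(s(0))-\eps\big).
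\]
\end{lemma}

\begin{proof}
Given $\eta\in(0,1)$, choose $R$ and a smooth $\chi(r)\in[0,1]$ such that $\chi=1$ on $[0,2]$, $\chi=0$ on $[R,\infty)$, and $|r\chi'|\le\eta$. Choose $\phi\in C^\infty_c(0,\Lambda)$ with $\phi\ge0$, $\int\phi\,\de t=1$, and $\int|\dot\phi|\,\de t\le C/\Lambda$. We write $\langle\cdot\rangle$ for the time average with weight $\phi$. We denote by $\mathcal R$ any quantity bounded by $C\eta+C_R/\Lambda$, where $C$ is absolute and $C_R$ depends only on $R$.

Let $y:=u-S$, and let $z$ be $y$ minus its mean on each circle centered at $0$. Radial functions have no jumps, so $z(t)$ belongs locally to $V_{s(t)}$. For $r>1$ a circle meets only $\Gamma_0$, so $\int z^2\,\de\theta\le4\int z_\theta^2\,\de\theta$. Integrating along rays, we also get $\|z\|_{L^2(B_R)}\le C_R$. The radial part of $y$ does not contribute to pairings with functions having zero mean on circles, such as $S$ and $z$.

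Apply Proposition~\ref{prop-star}(iii) with $\psi=\phi\chi$. The term with $\dot\phi$ is $\mathcal R$. In the term with $r\chi'$, the part quadratic in $y$ is $\mathcal R$, and the part quadratic in $S$ has zero integral in $\theta$. In the mixed part we use $rS_r=S/2$, $S_{\theta\theta}=-S/4$, and $S_\theta=0$ at $\theta=\pm\pi$. We obtain
\begin{equation}\label{v1}
\Big\langle\sum_jG_js_j\Big\rangle=\Big\langle\int\chi\dot y^2+\frac12\int\chi'(Sz_r-S_rz)\Big\rangle+\mathcal R .
\end{equation}
Next we test the equation with $\phi\chi(z-S)$. We have $\int\nabla S\cdot\nabla(\chi S)=0$ and $|\int\chi'zz_r|\le C\eta$. Therefore
\begin{equation}\label{v2}
\Big\langle\int\chi'(Sz_r-S_rz)\Big\rangle=\Big\langle\int\chi(|\nabla z|^2-\dot z^2)\Big\rangle+\mathcal R .
\end{equation}
Since $\int\chi\dot y^2\ge\int\chi\dot z^2$, the identities \eqref{v1} and \eqref{v2} give
\begin{equation}\label{v3}
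\Big\langle\sum_jG_js_j\Big\rangle\ge\frac12\Big\langle\int\chi|\nabla z|^2\Big\rangle+\mathcal R .
\end{equation}

Finally, let $\varphi$ be a competitor for $W(s(0))$ at which the functional in \eqref{defW} is nonnegative. Subtracting its radial part does not decrease the functional, so we assume that $\varphi$ has zero mean on circles. By \eqref{dual} and Lemma~\ref{lem-W}(i), $\|\nabla\varphi\|_{L^2}\le2\sqrt\pi$. So $\varphi$ satisfies the same bounds as $z$. Since $(1-\chi)\varphi\in V_0$, we have $\int\nabla S\cdot\nabla(\chi\varphi)=\int\nabla S\cdot\nabla\varphi$. Testing the equation with $\phi\chi\varphi$, we get
\[
-\int\nabla S\cdot\nabla\varphi=\Big\langle\int\nabla z\cdot\nabla(\chi\varphi)\Big\rangle+\mathcal R\le\frac12\Big\langle\int\chi|\nabla z|^2\Big\rangle+\frac12\int|\nabla\varphi|^2+\mathcal R .
\]
We take the supremum over $\varphi$ and use \eqref{v3}. It remains to choose first $\eta$ small and then $\Lambda$ large.
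\end{proof}

\begin{proposition}\label{prop-growth}
Let $\|\cdot\|$ be either $|\cdot|_1$ or $|\cdot|_\infty$. Suppose that, for some $M>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{margin}
|\sigma|_1\le M\|\sigma\|\quad\text{and}\quad\lambda W(\sigma)\ge(M+\gamma\lambda)\|\sigma\|\qquad\text{for all }\sigma\in[0,\infty)^N .
\end{equation}
Then there are $c>0$, depending only on $\gamma$, and $t_0>0$, depending only on $\gamma$ and $\varrho$, with the following property. For all $\sigma\in(0,\infty)^N$, $0<t_*<t_0$, and $T\ge t_*$, there is a Griffith evolution on $[0,T]$ with data $(u^0,u^1)$ such that
\[
s(0)=0,\qquad s(t_*)\text{ is a multiple of }\sigma,\qquad\|s(t)\|\ge ct\quad\text{on }[0,t_*].
\]
\end{proposition}

\begin{proof}
Let $R$ and $\Lambda$ correspond to $\eps=\gamma/4$ in Lemma~\ref{lem-virial}. Choose $c$ with $c\Lambda\le\gamma/8$ and $cR\le1/2$. Choose $t_0$ so that $3\varrho\le\sqrt c$ on $(0,t_0]$.

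Let $0<\delta<t_0-t_*$. Proposition~\ref{prop-seeds} gives a Griffith evolution $(u,s)$ on $[\delta,\delta+T]$ that has the data of $\bar u$ at time $\delta$, with $|s(\delta)|_\infty=\delta$ and $s(\delta+t_*)$ a multiple of $\sigma$. We claim that
\begin{equation}\label{claim}
\|s(t)\|>ct\qquad\text{on }[\delta,\delta+t_*].
\end{equation}

This is true at $t=\delta$. If it fails later, let $t_2$ be the first time at which $\|s(t_2)\|=ct_2$. Set
\[
L:=ct_2,\qquad t_1:=t_2-\Lambda L=(1-c\Lambda)t_2 .
\]
Then $t_1\ge t_2/2\ge RL\ge\delta$. By the choice of $t_2$ we have $\|s(t_1)\|\ge(1-c\Lambda)L$. For $t\in[t_1,t_2]$ we have $|s(t)|_\infty\le L$ and $t\le L/c$. So Lemmas~\ref{lem-upper} and~\ref{lem-W}(i), together with $\lambda\ge1$, give
\[
\Big(\int_{B_{RL}}e(u(t)-k_0S)\,\de x\Big)^{1/2}\le2\sqrt{2\lambda L}+3\varrho(t)\sqrt t\le4\sqrt{\lambda L}=\big(4\pi k_0^2L\big)^{1/2}.
\]
Thus Lemma~\ref{lem-virial} applies to $u(t_1+Lt,Lx)/(k_0\sqrt L)$, whose lengths are $s_j/L$ and whose energy release rates are $G_j/k_0^2$. Note that $M+\gamma\lambda\le2\lambda$, by \eqref{margin} and Lemma~\ref{lem-W}(i). Since $G_j\le1$ and $\frac\pi4k_0^2=\lambda$, we obtain
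\begin{align*}
ML\ge|s(t_2)|_1\ge\esssup_{(t_1,t_2)}\sum_jG_js_j&\ge\lambda W(s(t_1))-\frac{\gamma\lambda}4L\\
&\ge(M+\gamma\lambda)(1-c\Lambda)L-\frac{\gamma\lambda}4L\ge ML+\frac{\gamma\lambda}2L .
\end{align*}
This contradiction proves \eqref{claim}.

We shift these evolutions back to $[0,T]$ and let $\delta\to0$. Their data converge strongly to $(u^0,u^1)$, so Lemma~\ref{lem-closed} gives the required evolution.
\end{proof}

We can now state the criterion for arbitrary directions. Let
\[
\mu:=\inf_{\sigma\ne0}\frac{W(\sigma)}{|\sigma|_1}.
\]
This number depends only on the angles, and it is positive by Lemma~\ref{lem-W}(ii) and monotonicity.

\begin{theorem}\label{thm-star}
Assume \eqref{hyp} and let $\sigma\in(0,\infty)^N$.
\begin{itemize}
\item[(a)] If $\lambda\mu>1$, there are $c,t_0>0$, independent of $\sigma$, with the following property. For all $0<t_*<t_0$ and $T\ge t_*$ there is a Griffith evolution on $[0,T]$ with data $(u^0,u^1)$ such that $s(0)=0$, $s(t_*)$ is a multiple of $\sigma$, and $|s(t)|_1\ge ct$ on $[0,t_*]$.
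\item[(b)] If $\lambda W(\sigma)\le|\sigma|_1$, then for every $c>0$ there is $t_0>0$ with the following property. No weak solution with data $(u^0,u^1)$ that satisfies $s(0)=0$ and \eqref{ineq} can have $s(t_*)=l\sigma$ with $0<t_*<t_0$ and $l\ge ct_*$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Proposition~\ref{prop-growth} with the norm $|\cdot|_1$, $M=1$, and $\gamma=\min\{\mu-1/\lambda,1/2\}$.

For (b), suppose that such a solution exists. Then $W_{t_*}(l\sigma)\le l\,W_{1/c}(\sigma)$. So \eqref{ineq} and Lemma~\ref{lem-upper}, with $\delta=0$, give
\[
\sqrt{|\sigma|_1}\le\sqrt{\lambda W_{1/c}(\sigma)}+\varrho(t_*)/\sqrt c .
\]
By Lemma~\ref{lem-W}(i) we have $\lambda W_{1/c}(\sigma)<|\sigma|_1$. Hence the inequality fails for small $t_*$.
\end{proof}

Recall that the crack {\it can branch} along $\theta_1,\dots,\theta_N$ if, for some $c>0$ and all small $t_*>0$, there is a Griffith evolution with data $(u^0,u^1)$, $s(0)=0$, and $s_1(t_*)=\dots=s_N(t_*)\ge ct_*$.

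\begin{theorem}\label{thm-fork}
Assume \eqref{hyp} and let $0<\alpha<1$. The crack can branch along the directions $\pm\alpha\pi$ if and only if
\[
\sqrt{\frac{1+v}{1-v}}>2\Big(\frac\alpha{1-\alpha}\Big)^\alpha .
\]
This holds for some $\alpha$ if and only if
\[
v>v_*:=\frac{4-e^{2\beta_*}}{4+e^{2\beta_*}}=0.3924\ldots,\qquad\text{where }\beta_*e^{1+\beta_*}=1 .
\]
The optimal angle corresponds to $\alpha_*=\beta_*/(1+\beta_*)=0.2178\ldots$

If the data are odd in $x_2$ and $\lambda>\lambda_\alpha$, the evolution can be chosen with $s_1\equiv s_2$ and $s_1(t)\ge ct$ on $[0,t_*]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-W}(iii) we have $\mu=W(1,1)/2=1/\lambda_\alpha$. So for $\sigma=(1,1)$ the two cases of Theorem~\ref{thm-star} are $\lambda>\lambda_\alpha$ and $\lambda\le\lambda_\alpha$.

With $\beta=\alpha/(1-\alpha)$ we have $\log(\lambda_\alpha/2)=\frac{\beta}{1+\beta}\log\beta$. This is minimal when $\log\beta=-1-\beta$, and the minimum is $-\beta_*$. Solving $\lambda=2e^{-\beta_*}$ for $v$ gives $v_*$.

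For odd data, use the last part of Proposition~\ref{prop-seeds} in the proof of Proposition~\ref{prop-growth}.
\end{proof}

\begin{theorem}\label{thm-many}
There is an absolute constant $c_0>0$ such that, under \eqref{hyp}, the following statements hold.
\begin{itemize}
\item[(a)] If $N\le\lambda/2$, the crack can branch along any $N$ directions in $[-\pi/2,\pi/2]$, with the constant $c=c_0$. If $N\ge2\lambda$, it cannot branch along any $N$ directions.
\item[(b)] Let $\mathcal D(t)$ be the supremum of $\mathcal H^1(\Gamma(t)\setminus\Gamma_0)$ over all $N$, all directions, and all Griffith evolutions with data $(u^0,u^1)$ and $s(0)=0$. Then
\[
c_0\Big\lfloor\frac\lambda2\Big\rfloor\le\liminf_{t\to0^+}\frac{\mathcal D(t)}t\le\limsup_{t\to0^+}\frac{\mathcal D(t)}t\le2\lambda .
\]
\end{itemize}
In particular, there is an absolute speed $v_1<1$ with the following property. If $v>v_1$, then for every small $t$ some branched Griffith evolution dissipates strictly more energy in $[0,t]$ than any evolution with a single tip moving at most at the wave speed.
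\end{theorem}

\begin{proof}
If $|\theta_j|\le\pi/2$ for all $j$, then Lemma~\ref{lem-W}(ii) and monotonicity give $W(\sigma)\ge3^{-1/2}|\sigma|_\infty$. Since $3^{-1/2}>\frac12+\frac1{20}$, condition \eqref{margin} holds for $N\le\lambda/2$ with the norm $|\cdot|_\infty$, $M=N$, and $\gamma=1/20$. Proposition~\ref{prop-growth} gives the first part of (a), with an absolute constant, and hence the lower bound in (b).

If $N\ge2\lambda$, then $\lambda W(1,\dots,1)\le2\lambda\le N$, and Theorem~\ref{thm-star}(b) applies. Lemmas~\ref{lem-upper} and~\ref{lem-W}(i) give $\mathcal D(t)\le(\sqrt{2\lambda}+\varrho(t))^2\,t$, which is the upper bound in (b).

Finally, a single tip dissipates at most $t$ in $[0,t]$. So it suffices to choose $v_1$ with $c_0\lfloor\lambda/2\rfloor>1$ for $v>v_1$.
\end{proof}

\begin{remark}\label{rem-bdd}
For short times the results hold in any body and under any loads, provided that near the tip the material is homogeneous, the crack is straight, and no volume force acts. Cut off the data outside a small disc around the tip, and let $(u,s)$ be one of the evolutions above. The difference $u-\bar u$ is supported in $\{|x|\le t\}$, and near this set $\bar u$ coincides with the arrested solution in the body. Adding $u-\bar u$ to the latter gives a solution in the body, with the same $G_j$ and the same energy balance. The converse construction transfers the nonexistence statements. In particular, a smooth evolution of this kind from \cite{CLT} that satisfies the energy balance can be continued as a branched crack from any instant at which its speed exceeds $v_*$.
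\end{remark}

\begin{remark}\label{rem-scope}
The branches are straight and their directions are assigned, while their speeds are determined by Griffith's criterion. We make no claim of uniqueness, and we do not treat a curved incoming crack or in-plane elasticity.

For data without symmetry, we prove that the total length grows at a linear rate from time $0$ and that all the branches are present at the arbitrarily small time $t_*$. We do not prove that they all start at the same instant.

Below the threshold \eqref{threshold}, Theorem~\ref{thm-star}(b) shows that two equal branches have length $o(t_*)$ at time $t_*$. If the data agree with those of $Z_v$ near the tip, then $\varrho(t)=0$ for small $t$, and the same proof excludes equal branches of any positive length at small times. Forks with unequal lengths or angles are subject to Theorem~\ref{thm-star}, but we have not optimized over them.
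\end{remark}

\end{document}
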